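\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\prb}[1]{\textnormal{\scshape #1}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\TAR}{\mathsf{TAR}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Gap}{\prb{GapISR}}
\newcommand{\tp}{^{\top}}

\begin{document}
\title{Total Inapproximability of Independent Set Reconfiguration\\ and the Complexity of Keeping a Few Tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \prb{Independent Set Reconfiguration}, $K$ tokens on an $n$-vertex graph have to be moved from one independent set to another. We study the version in which only $\mu$ tokens must stay in place at each step. We allow the strong promise that either single-token moves suffice, or there is no transformation that keeps even $\mu$ tokens.

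We first show that this gap problem is $\cl{XL}$-complete when parameterized by $K$, for every computable unbounded function $\mu(K)$. Hence there is no fixed-parameter $o(K)$-approximation unless $\cl{XL}\subseteq\cl{FPT}$. Likewise, it is $\cl{XL}$-hard to improve the trivial bound $2K$ for dominating set reconfiguration by any unbounded additive term. For fixed $\mu\ge3$, the gap problem needs time $n^{\mu-o(1)}$ under the Strong Exponential Time Hypothesis, however large the constant $K$ is. This exponent is exact if the matrix multiplication exponent is $2$. For general $\mu$, the problem is complete for $\cl{DSPACE}(\mu(n)\log n)$ under randomized reductions. In particular, a question of Hirahara, Ohsaka, Suga, Suzuki, Tamura, and Zhou, whether the case $\mu=O(\log K)$ is in $\cl{NP}$, has a negative answer unless $\cl{DSPACE}(\log^2n)\subseteq\cl{AM}$. None of the proofs uses a PCP theorem.
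\end{abstract}

\section{Introduction}
A reconfiguration problem asks whether one feasible solution can be turned into another by small changes that preserve feasibility. The basic example is \prb{Independent Set Reconfiguration} (\prb{ISR}), where a solution is a set of tokens on pairwise nonadjacent vertices. It is $\cl{PSPACE}$-complete when one token moves at a time~\cite{HD05,IDH11,KMM12}.

Two relaxations have been studied in the hope of making the problem easier. One lets many tokens move at once~\cite{SSTZ25,HOSSTZ25}. The other lets tokens leave the graph temporarily, and tries to keep as many as possible on it~\cite{IDH11}. Both are governed by the number $\mu$ of tokens that must be kept. The known results concern the two ends of the range: the problems drop to $\cl{NP}$ or below when $\mu$ is constant, and they are $\cl{PSPACE}$-hard for suitable polynomially large $\mu$.

We determine the complexity on general graphs throughout this range. Keeping $\mu$ tokens turns out to be as hard as simulating a computation with $\mu\log n$ bits of memory, even if the number of available tokens is far larger than $\mu$.

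\subsection{Our problems}
Let $I$ and $J$ be independent sets of a graph $G$ with $|I|=|J|=K$. Under \emph{$k$-Token Jumping} ($k$-$\TJ$), a step replaces at most $k$ vertices of the current independent set by equally many others, so that the result is again independent. Under \emph{$k$-Token Sliding} ($k$-$\TS$), the removed and added vertices must also be perfectly matched in $G$. We write $\TJ$ and $\TS$ when $k=1$.

Under \emph{token addition and removal} ($\TAR$), a step adds or removes one vertex. Let $\val(I,J)$ be the largest $\mu$ such that some $\TAR$ sequence from $I$ to $J$ uses only independent sets of size at least $\mu$. Computing it is the problem \prb{MaxminISR}. For a function $\mu$ with $1\le\mu(K)<K$, we consider the following promise problem.

\begin{description}[leftmargin=1em,nosep,topsep=.7em]
\item[Problem] $\Gap_\mu$
\item[Input] An $n$-vertex graph $G$ and independent sets $I,J$ of the same size $K$.
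\item[Output] Yes if $I$ and $J$ are reconfigurable under $\TJ$, and no if $\val(I,J)<\mu(K)$.
\end{description}

A yes-instance has $\val(I,J)\ge K-1$. A no-instance is not reconfigurable under $(K-\mu)$-$\TJ$, because such a step can be carried out under $\TAR$ without going below $\mu$ tokens. All yes-instances constructed in this paper are reconfigurable even under $\TS$. Our lower bounds therefore apply to \prb{MaxminISR}, and to \prb{ISR} under $k$-$\TJ$ and $k$-$\TS$ for every $1\le k\le K-\mu$.

\paragraph{Related work.}
Suga et al.~\cite{SSTZ25} showed that \prb{ISR} under $(K-\mu)$-$\TJ$ is $\cl{NP}$-complete for fixed $\mu\geq1$. Hirahara et al.~\cite{HOSSTZ25} bounded the length of a shortest sequence by $O((n/(K-\mu))^\mu)$. They deduced membership in $\cl{NP}$ for $\mu=O(\log K)$ on graphs of bounded chromatic number and maximum degree $o(n/\log n)$, and asked whether it holds on all graphs. They also proved $\cl{PSPACE}$-completeness under $k$-$\TJ$ for $k\le\varepsilon_0K$, where $\varepsilon_0>0$ is a constant.

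The last result rests on the reconfiguration analogue of the PCP theorem~\cite{HO24a,GKMRW}. That theorem implies that \prb{MaxminISR} is $\cl{PSPACE}$-hard to approximate within $n^{\Omega(1)}$~\cite{HO24a}, and it has led to optimal bounds for set cover and constraint satisfaction~\cite{HO24b,HO26}. Hoang et al.~\cite{HOST26} gave an $(n/\log n)$-approximation for \prb{MaxminISR}. These hardness proofs use polynomially many tokens, so they do not apply when $K$ is a parameter.

With parameter $K$, the exact reconfiguration problems for independent and dominating sets are $\cl{XL}$-complete, as shown by Bodlaender, Groenland, and Swennenhuis~\cite{BGS21}. For exact token jumping with at most $\ell$ moves, Lampis~\cite{Lampis} gave an $O(n^{K-3+\omega}\ell)$-time algorithm, where $\omega$ is the matrix multiplication exponent. He also proved a lower bound, under the primal pathwidth SETH, that matches it if $\omega=2$.

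For the static \prb{Independent Set} problem, approximation within $K^{o(1)}$ is $\cl{W}[1]$-hard~\cite{Lin21,KK22}, and Gap-ETH excludes every fixed-parameter $o(K)$-approximation~\cite{CCK20}. These bounds pass to \prb{MaxminISR} by the reduction of Ito et al.~\cite{IDH11}. That route gives no hardness beyond $\cl{W}[1]$, and it needs a gap hypothesis for the full gap.

\subsection{Our Contribution}
Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\caption{The complexity of $\Gap_\mu$. A star marks hardness under randomized reductions.}\label{tab}
\begin{tabular}{l|l|l}
\hline
tokens kept & complexity & reference\\ \hline
fixed $\mu\geq3$ & time $n^{\mu+\omega-2+o(1)}$, and not $n^{\mu-\varepsilon}$ under SETH & Theorem~\ref{thm:seth}\\
any unbounded $\mu(K)$ & $\cl{XL}$-complete, parameterized by $K$ & Theorem~\ref{thm:xl}\\
$\lfloor\log K\rfloor$ & $\cl{DSPACE}(\log^2n)$-complete$^*$ & Theorem~\ref{thm:all}\\
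general $\mu(K)$ & $\cl{DSPACE}(\mu(n)\log n)$-complete$^*$ & Theorem~\ref{thm:all}\\ \hline
\end{tabular}
\end{table}

\paragraph*{The results when parameterized by the number of tokens}
Our main result is a parameterized counterpart of the reconfiguration PCP theorem, with the largest possible gap.

\begin{theorem}\label{thm:xl}
Let $g$ be any computable unbounded function with $1\le g(K)<K$. Parameterized by $K$, both $\Gap_g$ and \prb{ISR} under $(K-g(K))$-$\TJ$ are $\cl{XL}$-complete under parameterized logspace reductions.
\end{theorem}

For bounded $g$, the problem $\Gap_g$ is in logarithmic space (Lemma~\ref{lem:alg}), so unboundedness is necessary. By Theorem~\ref{thm:xl}, an algorithm for \prb{MaxminISR} with running time $f(K)n^{O(1)}$ and any computable approximation ratio $o(K)$ would give $\cl{XL}\subseteq\cl{FPT}$. In particular, it would give $\cl{FPT}=\cl{W}[1]$.

For dominating sets, the goal is to minimize the largest set in a $\TAR$ sequence. Two dominating sets of size $K$ are always connected through their union, which has size at most $2K$. This is essentially the best that can be guaranteed.

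\begin{theorem}\label{thm:ds}
Let $g$ be as in Theorem~\ref{thm:xl}. Given two dominating sets of size $K$ in a split graph, it is $\cl{XL}$-hard, parameterized by $K$, to distinguish the following cases: some $\TAR$ sequence of dominating sets between them uses only sets of size at most $K+1$; or every such sequence contains a set of size greater than $2K-g(K)$.
\end{theorem}

\paragraph*{The results when $\mu$ is constant}
Here the problem takes polynomial time, and we locate the exponent.

\begin{theorem}\label{thm:seth}
Fix integers $3\le\mu<K$. Then $\Gap_\mu$ with $K$ tokens can be solved in time $n^{\mu+\omega-2+o(1)}$. It cannot be solved in time $O(n^{\mu-\varepsilon})$ for any $\varepsilon>0$, unless the Strong Exponential Time Hypothesis (SETH) fails.
\end{theorem}

The case $K=\mu+1$ is exact token jumping, where these exponents are those found by Lampis~\cite{Lampis}. The new point is that an arbitrarily large gap does not lower the exponent.

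\paragraph*{The results when $\mu$ is arbitrary}
\begin{theorem}\label{thm:all}
Let $\mu$ be nondecreasing and computable in space $O(\log K)$, with $1\le\mu(K)<K$ for $K\ge2$. Then $\Gap_\mu$ is complete for $\cl{DSPACE}(\mu(n)\log n)$ under randomized polynomial-time many-one reductions.
\end{theorem}

Taking $\mu=\lfloor\sqrt K\rfloor$ recovers, under randomized reductions, the $\cl{PSPACE}$-hardness of $n^{\Omega(1)}$-approximation~\cite{HO24a}. Taking $\mu=\lfloor\log K\rfloor$ answers the question of Hirahara et al.

\begin{corollary}\label{cor:log}
If \prb{ISR} under $k$-$\TJ$ with $k=|I|-\lfloor\log|I|\rfloor$ is in $\cl{NP}$, then $\cl{DSPACE}(\log^2n)\subseteq\cl{AM}$ and $\cl{DSPACE}(\log^{6/5}n)\subseteq\cl{NP}$. Unconditionally, the problem has yes-instances whose shortest reconfiguration sequences have length $n^{\Omega(\log n)}$.
\end{corollary}

By padding, the second inclusion would let us certify the unsatisfiability of $3$-CNF formulas on $\nu$ variables in nondeterministic time $2^{O(\nu^{5/6})}$.

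\paragraph*{Techniques}
We distribute the memory of a machine among the tokens, so that any $\mu$ of them determine it. Every token also carries a short \emph{header}, and the memory changes only by adding a vector that can be read off from the headers. Each token can thus update its own share. Edges of the graph can test only two shares at a time, and we give two ways to make such tests sufficient.

For small $\mu$, the shares are integer Reed--Solomon symbols, and the header holds the Gram matrix of the memory. Prescribed inner products then force the linear relations among the shares. This geometric idea goes back to Behrend~\cite{Behrend}, and the closest form of it is due to Gowers and Janzer~\cite{GJ}. Related arguments were used to reduce $k$-SUM to $k$-Clique~\cite{ALW14} and to build long reconfiguration sequences with three tokens~\cite{BDPT}. We use the fact that the Gram matrix can be updated from one column of the memory, and that any $\mu$ tokens can verify this column.

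For large $\mu$, the Gram matrix is too long. We then use expander codes~\cite{Tanner,SS96}, and assign their local views to the tokens by a random disperser, as is customary in hardness proofs for cliques~\cite{CCK20}. Local testability is not needed, since a sequence starts at a codeword and we only have to show that it cannot drift away.

\paragraph{Outline.}
Section~\ref{sec:pre} contains the preliminaries and the upper bounds. Section~\ref{sec:frame} describes the graph common to both reductions. Section~\ref{sec:small} proves Theorems~\ref{thm:xl}--\ref{thm:seth}, and Section~\ref{sec:large} proves Theorem~\ref{thm:all} and Corollary~\ref{cor:log}.

\section{Preliminaries}\label{sec:pre}
We write $[m]=\{1,\dots,m\}$, and $\log$ has base $2$. The class $\cl{XL}$ consists of the parameterized problems decidable in deterministic space $f(\kappa)\log m$, where $m$ is the input length, $\kappa$ is the parameter, and $f$ is computable. A \emph{parameterized logspace reduction} uses space $O(f(\kappa)+\log m)$ and bounds the new parameter by a computable function of $\kappa$. SETH~\cite{IP01} implies that, for every $\gamma>0$, satisfiability of CNF formulas with $\nu$ variables and $m$ clauses cannot be decided in time $2^{(1-\gamma)\nu}m^{O(1)}$.

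A \emph{$\mu$-chain} of length $\ell$ is a sequence $\langle U_0,\dots,U_\ell\rangle$ of independent sets with $|U_{j-1}\cap U_j|\ge\mu$ for all $j\in[\ell]$. Every $(K-\mu)$-$\TJ$ sequence is a $\mu$-chain. Moreover, $\val(I,J)\ge\mu$ if and only if there is a $\mu$-chain from $I$ to $J$.

\begin{lemma}\label{lem:alg}
Whether $\val(I,J)\ge\mu$ can be decided in space $O(\mu\log n)$. For fixed $\mu\ge2$, it can be decided in time $n^{\mu+\omega-2+o(1)}$.
\end{lemma}
\begin{proof}
Consider the graph whose nodes are the independent sets of size $\mu$, where two nodes are adjacent if their union is an independent set of size $\mu+1$. (Similar graphs appear in~\cite{SSTZ25,HOST26}.) All $\mu$-subsets of one independent set lie in the same component. Hence $\val(I,J)\ge\mu$ if and only if a $\mu$-subset of $I$ and one of $J$ are connected. The space bound follows because undirected connectivity is in logarithmic space~\cite{Reingold}.

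For the time bound, we find the components by merging groups of nodes, starting from singletons. In each round, give the groups distinct labels of $O(\log n)$ bits. For each bit position and each $\beta\in\{0,1\}$, form a Boolean matrix whose rows are the $(\mu-1)$-sets $Z$ and whose columns are the vertices $v$. The entry $(Z,v)$ is $1$ if $Z\cup\{v\}$ is a node whose label has $\beta$ in this position. Multiply this matrix by the adjacency matrix of the complement of $G$.

Suppose that $Z\cup\{u\}$ is a node whose label has $1-\beta$ in this position. Then a witness for the entry $(Z,u)$ of the product gives an edge leaving its group. In this way every group that has an outgoing edge finds one. We merge along these edges, and $O(\log n)$ rounds suffice. Each product splits into $O(n^{\mu-2})$ square products, whose witnesses can be found in time $n^{\omega+o(1)}$ each~\cite{AN96}.
\end{proof}

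All our reductions start from a \emph{program} $P$ with a finite state set $Q$ and $s\ge1$ memory bits. It has an initial state $q_0$ and a final state $q_1\ne q_0$, and every state has an \emph{address} in $[s]$. An explicit table assigns to each $q\ne q_1$ and $z\in\{0,1\}$ a pair $(q',z')$. If $P$ is in state $q$ and the addressed bit is $z$, then one \emph{step} overwrites that bit with $z'$ and enters $q'$. The program \emph{accepts} if it reaches $(q_1,0^s)$ from $(q_0,0^s)$.

A deterministic Turing machine with space $S$ and a fixed input of length $m$ becomes a program with $s=O(S)$ and $|Q|=O(mS)$. The head positions are stored in the state, and the memory is erased before accepting.

Running steps backward does not help. Indeed, a step in either direction preserves the property of eventually reaching $(q_1,0^s)$, and changes the number of steps needed by one. Thus, if $\ell$ forward or backward steps lead from $(q_0,0^s)$ to $(q_1,0^s)$, then $P$ accepts within $\ell$ steps.

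We say that $(G,I,J)$, with $|I|=|J|=K$, \emph{$\mu$-simulates} $P$ if the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $V(G)$ is partitioned into $K$ cliques $V_1,\dots,V_K$.
\item If $P$ accepts, then $I$ and $J$ are reconfigurable under $\TS$.
\item If there is a $\mu$-chain of length $\ell$ from $I$ to $J$, then $P$ accepts within $\ell$ steps.
\end{enumerate}

\section{From Sharing Schemes to Independent Sets}\label{sec:frame}
This section reduces the construction of a $\mu$-simulation to a coding problem.

\subsection{Definitions}
A \emph{translation system} consists of the following data:
\begin{itemize}[nosep]
\item a finite simple triangle-free graph $H$, whose vertices are called \emph{headers};
\item an abelian group $A$, and elements $\delta(h,h')=-\delta(h',h)\in A$ for each edge $hh'$ of $H$;
\item a \emph{guard} $X_h\subseteq A$ for each header $h$.
\end{itemize}
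We put $\delta(h,h)=0$. A \emph{configuration} is a pair $(h,x)$ with $x\in X_h$. A \emph{move} joins two configurations $(h,x)$ and $(h',x+\delta(h,h'))$, where $hh'\in E(H)$. Two configurations $(h_0,0)$ and $(h_1,0)$ are designated as the \emph{start} and the \emph{target}. The system \emph{realizes} $P$ if the start and target are connected whenever $P$ accepts, and $P$ accepts within $\ell$ steps whenever they are connected by $\ell$ moves.

Let $\pi_i\colon A\to A_i$, for $i\in[K]$, be homomorphisms of abelian groups. A \emph{share} is a pair $(i,y)$ with $y\in A_i$, and a \emph{family} is a set of shares with distinct indices. The translate of $(i,y)$ by $x\in A$ is $(i,y+\pi_i(x))$, and $F+x$ denotes the translate of a family $F$. Let $\Pi(x)=\{(i,\pi_i(x)):i\in[K]\}$.

A \emph{$(K,\mu)$-sharing scheme} consists of such homomorphisms and of three further items. For each header $h$, there is a finite set of \emph{$h$-valid} shares. For each $h$, there is a symmetric \emph{$h$-test} on pairs of shares with distinct indices. Finally, there is a relation ``$F$ \emph{encodes} $x$'' between families of size at least $\mu$ and elements of $A$. A family is \emph{$h$-consistent} if its shares are $h$-valid and all its pairs pass the $h$-test. We require the following.
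\begin{enumerate}[label=(S\arabic*),itemsep=1pt]
\item $\Pi(x)$ is $h$-consistent if $(h,x)$ is the target or is connected to the start.
\item Let $hh'\in E(H)$. Suppose that two shares with distinct indices are $h$-valid and their translates by $\delta(h,h')$ are $h'$-valid. Then the shares pass the $h$-test if and only if the translates pass the $h'$-test.
\item $\Pi(x)$ encodes $x$ and no other element. If $F$ encodes $x$, then $F+x'$ encodes $x+x'$.
\item If $F'$ is $h$-consistent, $F\subset F'$, and $|F|=|F'|-1\ge\mu$, then $F$ encodes $x$ if and only if $F'$ does.
\item If an $h$-consistent family of size at least $\mu$ encodes $x$, then $x\in X_h$.
\end{enumerate}

\subsection{Reduction}
The vertices of $G$ are the triples $v=(h,i,y)$ such that $(i,y)$ is $h$-valid. For a header $f$ equal or adjacent to $h$, let $v^f$ be the translate of $(i,y)$ by $\delta(h,f)$. Two distinct vertices $v=(h,i,y)$ and $w=(h',j,y')$ are \emph{nonadjacent} exactly when
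\begin{itemize}[nosep]
\item $i\ne j$,
\item $h$ and $h'$ are equal or adjacent in $H$, and
\item $\{v^f,w^f\}$ is $f$-consistent for each $f\in\{h,h'\}$.
\end{itemize}
Let $I=\{(h_0,i,0):i\in[K]\}$ and $J=\{(h_1,i,0):i\in[K]\}$. Both are independent by (S1).

\subsection{Correctness}
\begin{lemma}\label{lem:frame}
If the system realizes $P$, then $(G,I,J)$ $\mu$-simulates $P$. Properties (a) and (b) require only (S1).
\end{lemma}
\begin{proof}
The vertices with index $i$ form a clique $V_i$, which gives (a).

For (b), consider a move from $(h,x)$ to $(h',x')$ in the component of the start. For $i=1,\dots,K$, slide the token on $(h,i,\pi_i(x))$ to $(h',i,\pi_i(x'))$ inside $V_i$. Every intermediate set translates to $\Pi(x)$ at $h$ and to $\Pi(x')$ at $h'$, so it is independent by (S1). Doing this for each move on a path from the start to the target transforms $I$ into $J$.

For (c), let $U$ be an independent set. Its headers form a clique in $H$, so there are at most two. For a header $h$ occurring in $U$, let $U^h=\{v^h:v\in U\}$. We claim that $U^h$ is $h$-consistent. Each vertex of $U$ either has header $h$ or is nonadjacent to a vertex with header $h$, so all shares in $U^h$ are $h$-valid. Pairs that include a vertex with header $h$ pass the $h$-test by the definition of $G$. Two vertices with the other header $h'$ pass the $h'$-test, and so their translates pass the $h$-test by (S2).

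When $|U|\ge\mu$, say that $U$ \emph{displays} a configuration $(h,x)$ if $h$ occurs in $U$ and $U^h$ encodes $x$. Suppose that $U$ displays $(h,x)$ and contains another header $h'$. Then $U^{h'}=U^h+\delta(h,h')$ encodes $x'=x+\delta(h,h')$ by (S3), and $x'\in X_{h'}$ by (S5). Thus $U$ also displays $(h',x')$, which is one move away from $(h,x)$.

Now let $\langle I=U_0,\dots,U_\ell=J\rangle$ be a $\mu$-chain. We show by induction that $U_j$ displays a configuration within $j$ moves of the start. The set $I$ displays the start by (S3). For $j\ge1$, choose a header $h$ that occurs in $W=U_{j-1}\cap U_j$. By induction and the preceding paragraph, $U_{j-1}$ displays some $(h,x)$ within $j$ moves of the start. Since $|W|\ge\mu$, repeated use of (S4) shows that $W^h$ encodes $x$, and then that $U_j^h$ encodes $x$. This completes the induction.

By (S3), the only configuration displayed by $J$ is the target. Hence the target is within $\ell$ moves of the start, and $P$ accepts within $\ell$ steps.
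\end{proof}

\section{When $\mu$ Is Small}\label{sec:small}
Theorems~\ref{thm:xl}--\ref{thm:seth} follow from one reduction. Its leading term $s/\mu$ does not depend on $K$.

\begin{theorem}\label{thm:gram}
Given a program $P$ and integers $1\le\mu<K$, one can construct an instance with $K$ tokens and at most $N$ vertices that $\mu$-simulates $P$, where
\[
\log N=\frac{s}{\mu}+\log|Q|+O\bigl(\mu(\mu+\log K)\sqrt s\bigr).
\]
The construction is deterministic, and takes time $N^2(\log N)^{O(1)}$ and space $O(\log N)$.
\end{theorem}

To prove Theorem~\ref{thm:gram}, we give a translation system in Section~\ref{sec:sys1} and a sharing scheme for it in Section~\ref{sec:sch1}.

\subsection{The Translation System}\label{sec:sys1}
First insert three idle steps after each step of $P$. This leaves at most $4|Q|$ states. They fall into classes indexed by $\mathbb Z_4$, and every step increases the index by one.

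Put $r=\lceil\sqrt s\rceil$, $B=2^r$, and $d=\lceil s/(\mu r)\rceil$. After padding with unused bits, we regard the memory as a $\mu\times d$ matrix with entries in $\{0,\dots,B-1\}$. Let $A=\mathbb Z^{\mu\times d}$. We write $x_p$ for column $p$ of $x\in A$, and $p(q)$ for the column that contains the bit addressed by $q$.

A header is a triple $h=(q,a,\Gamma)$, where $q$ is a state, $a\in\{0,\dots,B-1\}^\mu$, and $\Gamma$ is a symmetric $\mu\times\mu$ matrix with entries in $\{0,\dots,dB^2-1\}$. Its guard is
\[
X_h=\{x\in A: xx\tp=\Gamma\text{ and }x_{p(q)}=a\}.
\]
Let $q\ne q_1$. The pair $(q,a)$ determines the next state $q'$ and the new content $b$ of column $p(q)$. We join $h$ to every header of the form
\begin{equation}\label{eq:edge}
h'=(q',a',\Gamma-aa\tp+bb\tp),
\end{equation}
where $a'$ is arbitrary. The matrix $\delta(h,h')$ has $b-a$ in column $p(q)$ and is zero elsewhere. Because of the four classes, $H$ is bipartite and no pair of headers is joined in both directions. Let $h_0=(q_0,0,0)$ and $h_1=(q_1,0,0)$.

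Call a configuration $(h,x)$ \emph{proper} if all entries of $x$ lie in $\{0,\dots,B-1\}$. The guard determines $a$ and $\Gamma$ from $q$ and $x$. Hence proper configurations correspond bijectively to pairs of a state and a memory content.

A move along~\eqref{eq:edge} changes column $p(q)$ from $a$ to $b$ or from $b$ to $a$, and changes nothing else. It therefore preserves properness, and it performs one step forward or backward. Conversely, every step is a move, since $xx\tp=\sum_px_px_p\tp$ changes as in~\eqref{eq:edge}. Thus the system realizes $P$, and every configuration connected to the start is proper.

\subsection{The Sharing Scheme}\label{sec:sch1}
For $i\in[K]$, let $c_i=(1,i,\dots,i^{\mu-1})\tp$. Any $\mu$ of these vectors form a basis of $\mathbb Q^\mu$. Let $A_i=\mathbb Z^d$ and $\pi_i(x)=x\tp c_i$.

Let $h=(q,a,\Gamma)$. A share $(i,y)$ is $h$-valid if
\[
y\in\{0,\dots,K^\mu B-1\}^d,\qquad \langle y,y\rangle=c_i\tp\Gamma c_i,\qquad y_{p(q)}=c_i\tp a.
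\]
Two shares $(i,y)$ and $(j,y')$ pass the $h$-test if $\langle y,y'\rangle=c_i\tp\Gamma c_j$. A family encodes $x$ if it is a subset of $\Pi(x)$.

\begin{lemma}\label{lem:gram}
These definitions form a $(K,\mu)$-sharing scheme.
\end{lemma}
\begin{proof}
For (S1), the configuration $(h,x)$ is proper. The entries of $\pi_i(x)$ are thus nonnegative and at most $\mu K^{\mu-1}(B-1)<K^\mu B$. The guard gives $\langle\pi_i(x),\pi_j(x)\rangle=c_i\tp xx\tp c_j=c_i\tp\Gamma c_j$ for all $i,j$, and $\pi_i(x)_{p(q)}=c_i\tp a$.

Condition (S2) is symmetric in $h$ and $h'$, so we may assume that $h'$ is as in~\eqref{eq:edge}. Translation changes coordinate $p(q)$ of an $h$-valid share with index $i$ from $c_i\tp a$ to $c_i\tp b$, and leaves the other coordinates unchanged. The inner product of two such shares therefore changes by $c_i\tp(bb\tp-aa\tp)c_j$. The value required by the test changes by the same amount.

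Condition (S3) holds because the vectors $c_i$ span $\mathbb Q^\mu$ and each $\pi_i$ is linear.

For (S4), one direction is immediate. For the other, let $F\subseteq\Pi(x)$ and $F'=F\cup\{(j,y)\}$. Choose $\mu$ shares $(i,y_i)$ of $F$, and write $c_j=\sum_i\lambda_ic_i$ with rational $\lambda_i$. Since $F'$ is $h$-consistent, all inner products among $y$ and the $y_i$, including their squared norms, are prescribed by $\Gamma$. Hence
\[
\Bigl\|y-\sum_i\lambda_iy_i\Bigr\|^2
=\Bigl(c_j-\sum_i\lambda_ic_i\Bigr)\tp\Gamma\Bigl(c_j-\sum_i\lambda_ic_i\Bigr)=0.
\]
It follows that $y=\sum_i\lambda_ix\tp c_i=\pi_j(x)$.

For (S5), choose $\mu$ shares of the family, and let $C$ be the invertible matrix with the corresponding columns $c_i$. Consistency gives $C\tp xx\tp C=C\tp\Gamma C$ and $C\tp x_{p(q)}=C\tp a$. Thus $xx\tp=\Gamma$ and $x_{p(q)}=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
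Apply Lemmas~\ref{lem:frame} and~\ref{lem:gram}. The number of vertices is at most
\[
N=4|Q|\cdot B^\mu\cdot(dB^2)^{\mu^2}\cdot K\cdot(K^\mu B)^d.
\]
We have $dr\le s/\mu+r$, $d\mu\le\sqrt s+\mu$, and $d\le s$. Therefore
\[
\log N\le\frac s\mu+\log|Q|+O(\mu^2\sqrt s)+(\sqrt s+\mu+1)\log K,
\]
which is the claimed bound. Validity and adjacency are decided by table lookups and by arithmetic on numbers of $O(\log N)$ bits. Enumerating all pairs of triples gives the time and space bounds.
\end{proof}

\subsection{Independent Sets}
\begin{proof}[Proof of Theorem~\ref{thm:xl}]
Both problems are in $\cl{XL}$, since they reduce to undirected connectivity on the independent sets of size $K$~\cite{Reingold}.

For hardness, take a problem decidable in space $f(\kappa)\log m$, where $f$ takes positive integer values. An input gives a program with $s=O(f(\kappa)\log m)$ and $|Q|=O(ms)$. Put $\mu=f(\kappa)$, and let $K$ be the least integer with $g(K)\ge\mu$. Then $K>\mu$, and $K$ is computable from $\kappa$. Theorem~\ref{thm:gram} gives, for a computable function $f'$,
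\[
\log N=O\bigl(\log m+f'(\kappa)\sqrt{\log m}\bigr)=O\bigl(\log m+f'(\kappa)^2\bigr).
\]
Hence the construction is a parameterized logspace reduction.

If the input is accepted, then $I$ and $J$ are reconfigurable under $\TS$. Otherwise there is no $\mu$-chain between them. In that case $\val(I,J)<\mu\le g(K)$, and there is no $(K-g(K))$-$\TJ$ sequence either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
The upper bound is Lemma~\ref{lem:alg}. For the lower bound, we may assume $\varepsilon<1$. Take a CNF formula with $\nu$ variables and $m$ clauses. A program with $s=\nu$ and $|Q|=(\nu m)^{O(1)}$ can try all assignments, using its memory as a binary counter and keeping the current clause and literal in its state. It erases the memory and accepts when it finds a satisfying assignment.

As $\mu$ and $K$ are fixed, Theorem~\ref{thm:gram} gives $N\le2^{\nu/\mu+O(\sqrt\nu)}m^{O(1)}$. Since $\mu-\varepsilon>2$, the construction takes time $O(N^{\mu-\varepsilon})$. An $O(n^{\mu-\varepsilon})$-time algorithm would thus decide satisfiability in time $2^{(1-\varepsilon/\mu)\nu+o(\nu)}m^{O(1)}$, contradicting SETH.
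\end{proof}

\subsection{Dominating Sets}
We count the parts that hold a single token, as in the factor-two lower bounds for set cover reconfiguration~\cite{HO24b,GKMRW}.

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Start from the instance $(G,I,J)$ in the proof of Theorem~\ref{thm:xl}, with cliques $V_1,\dots,V_K$. The following subsets of $V(G)$ are called \emph{demands}:
\begin{itemize}[nosep]
\item $V_i$, for each $i\in[K]$;
\item $(V_i\setminus\{v\})\cup\{u\in V_j:uv\notin E(G)\}$, for each $i\ne j$ and $v\in V_i$.
\end{itemize}
To form the split graph $G'$, make $V(G)$ a clique. For each demand, add $2K$ new vertices whose neighborhood is that demand. This takes parameterized logarithmic space.

Every independent set of $G$ of size $K$ meets all demands, so it dominates $G'$. A slide in $G$ becomes an addition followed by a removal. Hence a yes-instance gives a sequence of dominating sets of size at most $K+1$ from $I$ to $J$.

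Conversely, let $S$ be a dominating set of $G'$ with $|S|\le2K-g(K)$. Each demand has a new vertex outside $S$, so $S$ meets every demand. Let $U(S)$ be the union of those sets $S\cap V_i$ that are singletons. The demands of the second kind make $U(S)$ independent in $G$. Those of the first kind give $|S|\ge2K-|U(S)|$, so $|U(S)|\ge g(K)$.

One addition or removal between two such sets changes $U(S)$ by at most one vertex. Also $U(I)=I$ and $U(J)=J$. A sequence of such sets from $I$ to $J$ therefore implies $\val(I,J)\ge g(K)$, which is false in a no-instance.
\end{proof}

\section{When $\mu$ Is Arbitrary}\label{sec:large}
The error term in Theorem~\ref{thm:gram} is too large when $\mu$ or $K$ grows quickly. The next reduction covers all values, at the cost of randomness and a constant factor in the exponent.

\begin{theorem}\label{thm:tanner}
Given a program $P$ and integers $1\le\mu<K$, a randomized algorithm constructs, in time $N^{O(1)}$, an instance with $K$ tokens and at most $N$ vertices, where
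\[
\log N=O\Bigl(\frac s\mu+\log K+\log|Q|+\log s\Bigr).
\]
The instance always satisfies (a) and (b), and it $\mu$-simulates $P$ with probability at least $2/3$.
\end{theorem}

The shares will now be too short to verify the value of a given memory bit. We therefore use a system whose guards only ask that a whole register be zero.

\subsection{The Translation System}
Let $A=\mathbb F_2^s\times\mathbb F_2^s$. We write its elements as pairs $(u,v)$ of \emph{registers}, and denote the unit vectors by $e_1,\dots,e_s$. We first describe the header graph as a multigraph with loops.

For each state $q$, there is a path $\mathsf{in}_q,\mathsf{rest}_q,\mathsf{out}_q$ whose two edges have translation $0$. The guard of $\mathsf{in}_q$ is $u=0$, and that of $\mathsf{out}_q$ is $v=0$. All other headers have guard $A$. The header $\mathsf{rest}_q$ has a loop with translation $(e_j,e_j)$ for each $j\in[s]$.

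For each table entry $(q,z)\mapsto(q',z')$, where $q$ has address $p$, we add a header $\mathsf{work}_{q,z}$ with
\begin{itemize}[nosep]
\item an edge to $\mathsf{out}_q$ with translation $(ze_p,z'e_p)$,
\item a loop with translation $(e_j,e_j)$ for each $j\ne p$, and
\item an edge to $\mathsf{in}_{q'}$ with translation $0$.
\end{itemize}
The start and the target are $(\mathsf{out}_{q_0},0)$ and $(\mathsf{out}_{q_1},0)$.

To obtain $H$, subdivide every edge and loop into four edges. One of them carries the translation, and the other three carry $0$. The graph $H$ is simple and bipartite, and it has $O(|Q|s)$ headers.

\begin{lemma}\label{lem:sys2}
This system realizes $P$.
\end{lemma}
\begin{proof}
Subdivision preserves connectivity and does not decrease distances, so we argue in the multigraph. For a state $q$ and $w\in\mathbb F_2^s$, consider the configurations with header $\mathsf{in}_q$, $\mathsf{rest}_q$, or $\mathsf{out}_q$ and with $u+v=w$. They form a connected set, which we call the \emph{cluster} of $(q,w)$. A move that leaves a cluster enters a $\mathsf{work}$ header.

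The loops at $\mathsf{work}_{q,z}$ partition its configurations into classes. A class is determined by $u_p$, $v_p$, and the sums $u_j+v_j$ for $j\ne p$. It is adjacent to $(\mathsf{out}_q,(w,0))$ exactly when
\[
u_p=w_p+z,\qquad v_p=z',\qquad u_j+v_j=w_j\quad(j\ne p).
\]
It is adjacent to $(\mathsf{in}_{q'},(0,w'))$ exactly when
\[
u_p=0,\qquad v_p=w'_p,\qquad u_j+v_j=w'_j\quad(j\ne p).
\]
So each class has at most one neighbor of each kind, and no other neighbors. Some class is adjacent to both of these configurations if and only if $w_p=z$, $w'_p=z'$, and $w_j=w'_j$ for all $j\ne p$. This says that $P$ steps from $(q,w)$ to $(q',w')$. Thus the passages between clusters are exactly the forward and backward steps of $P$.
\end{proof}

\subsection{The Sharing Scheme}
Let $\mu_0\ge6400$ be a sufficiently large absolute constant. If $\mu<\mu_0$, let each $\pi_i$ be the identity. A share $(i,y)$ is $h$-valid if $y\in X_h$, the test is equality, and a family encodes $x$ if it is a subset of $\Pi(x)$. Conditions (S1)--(S5) are immediate, and a share has $2s=O(s/\mu)$ bits.

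From now on let $\mu\ge\mu_0$, and put
\[
D=2000,\qquad \eta=\tfrac1{32},\qquad t=\lceil100\ln K\rceil,\qquad M=\lfloor t\mu/100\rfloor.
\]
Then $M\ge t\mu/200$, and so $t\le\eta M$.

\paragraph{The code.}
For every sufficiently large $M$, one can construct in polynomial time a $D$-regular graph $\Lambda$ on $M$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt{D-1}+1\le D/20$~\cite{Alon21}. We use the following property of $\Lambda$.
\begin{enumerate}[label=($*$)]
\item Let $W\ne\emptyset$ and $Z$ be vertex sets with $|Z|\le2|W|$. If each vertex of $W$ has at least $D/4$ neighbors in $Z$, then $|Z|>M/6$.
\end{enumerate}
Indeed, the expander mixing lemma gives $D|W|/4\le D|W||Z|/M+(D/20)\sqrt{|W||Z|}$. Hence $|Z|/M\ge1/4-\sqrt2/20>1/6$.

Let $\mathbb F$ be the field of order $2^b$, where $b=\max\{11,\lceil4s/(DM)\rceil\}$. Fix a Reed--Solomon code over $\mathbb F$ of length $D$ and dimension $3D/4$. Its distance exceeds $D/4$. Order the edges at each vertex of $\Lambda$ arbitrarily. Let $\mathcal C$ be the space of labelings $E(\Lambda)\to\mathbb F$ in which every vertex sees a Reed--Solomon codeword on its edges.

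The dimension of $\mathcal C$ over $\mathbb F$ is at least $DM/2-DM/4=DM/4$. Hence there is an injective $\mathbb F_2$-linear map $\mathbb F_2^s\to\mathcal C$. Applying it to both registers gives a labeling $\mathrm{Enc}(x)\colon E(\Lambda)\to\mathbb F^2$ for each $x\in A$. By ($*$) with $Z=W$, a nonzero element of $\mathcal C$ is nonzero at more than $M/6$ vertices, where ``at a vertex'' means on some incident edge.

\paragraph{The shares.}
For each $i\in[K]$, draw $t$ vertices of $\Lambda$ independently and uniformly, and let $T_i$ be the resulting set. Call the choice \emph{good} if the union of any $\mu$ of the sets $T_i$ misses fewer than $\eta M$ vertices. By a union bound over the $\mu$ indices and the missed set, the probability that it is not good is at most
\[
K^\mu\,2^M(1-\eta)^{t\mu}\le\exp\Bigl(\frac{t\mu}{100}+\frac{t\mu}{100}-\frac{t\mu}{32}\Bigr)<\frac13 .
\]

Let $A_i$ be the group of $\mathbb F^2$-labelings of the edges incident to $T_i$ in which every vertex of $T_i$ sees a Reed--Solomon codeword in each of the two coordinates. Let $\pi_i(x)$ be the restriction of $\mathrm{Enc}(x)$ to these edges.

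If the guard of $h$ requires a register to be zero, a share is $h$-valid when the corresponding coordinate of all its labels is zero. For the other headers, all shares are valid. Two shares pass the test if they agree on every edge labeled by both.

A share with index $i$ \emph{covers} the vertices of $T_i$. For a family $F$, let $W(F,x)$ be the set of vertices at which some covering share of $F$ differs from $\mathrm{Enc}(x)$. We say that $F$ encodes $x$ if $|W(F,x)|<\eta M$.

\begin{lemma}\label{lem:tanner}
Condition (S1) always holds. If the choice of the sets $T_i$ is good, these definitions form a $(K,\mu)$-sharing scheme.
\end{lemma}
\begin{proof}
Condition (S1) is immediate. The test does not depend on the header and is invariant under translation, which gives (S2).

For (S3), we have $W(F+x',x+x')=W(F,x)$ and $W(\Pi(x),x)=\emptyset$. If $\Pi(x)$ encodes $x'$, then $\mathrm{Enc}(x-x')$ can be nonzero only at vertices that are uncovered or lie in $W(\Pi(x),x')$. There are fewer than $2\eta M<M/6$ of them, so $x=x'$.

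For (S5), suppose that the guard of $h$ requires a register to be zero, and that an $h$-consistent family $F$ encodes $x$. The encoding of this register of $x$ vanishes at every covered vertex outside $W(F,x)$. It is therefore nonzero at fewer than $2\eta M$ vertices, so the register is zero.

For (S4), one direction follows from $W(F,x)\subseteq W(F',x)$. For the other, suppose that $F$ encodes $x$ and $F'$ does not. Put $W=W(F',x)$. The additional share covers at most $t\le\eta M$ vertices, so
\[
\eta M\le|W|<2\eta M.
\]
Let $Z$ consist of $W$ and the vertices not covered by $F'$. Then $|Z|\le2|W|<M/8$.

At each vertex of $W$, some covering share differs from $\mathrm{Enc}(x)$. By the distance of the Reed--Solomon code, it differs on more than $D/4$ incident edges. Consider the other endpoint of such an edge. If it is covered, then consistency forces its covering share to give the edge the same wrong label, so it lies in $W$. In either case it lies in $Z$. Now ($*$) gives $|Z|>M/6$, a contradiction.
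\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tanner}]
Combine Lemmas~\ref{lem:frame}, \ref{lem:sys2}, and~\ref{lem:tanner}. There are $O(|Q|s)$ headers and $K$ indices. A share has at most
\[
2tDb=O(t+ts/M)=O(\log K+s/\mu)
\]
bits, which gives the bound on $N$. The expander, the field, and the encoding are computed in time polynomial in $M$, $s$, and $2^b$, and all three are $N^{O(1)}$.
\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
Membership follows from Lemma~\ref{lem:alg}, since $\mu(K)\le\mu(n)$. For hardness, take a language in $\cl{DSPACE}(\mu(n)\log n)$ and an input of length $m\ge2$. The resulting program has $s=O(\mu(m)\log m)$ and $|Q|=m^{O(1)}$. Apply Theorem~\ref{thm:tanner} with $K=m$ and $\mu=\mu(m)$. Then $N=m^{O(1)}$. An accepted input always yields a yes-instance, and a rejected input yields a no-instance with probability at least $2/3$.
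\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Suppose that the problem is in $\cl{NP}$. By Theorem~\ref{thm:all} with $\mu(K)=\lfloor\log K\rfloor$, every language in $\cl{DSPACE}(\log^2n)$ has a randomized reduction to it. Such a language is in $\cl{AM}$.

For a language in $\cl{DSPACE}(\log^{6/5}n)$ and an input of length $m$, apply Theorem~\ref{thm:gram} with $s=O(\log^{6/5}m)$, $\mu=\lceil\log^{1/5}m\rceil$, and $K=2^\mu$. Both $s/\mu$ and $\mu(\mu+\log K)\sqrt s$ are $O(\log m)$. The reduction thus takes deterministic polynomial time, and the language is in $\cl{NP}$.

Finally, let $P$ increment an $s$-bit counter until it overflows, and then accept. It has $O(s)$ states and runs for at least $2^s$ steps. Apply Theorem~\ref{thm:tanner} with $K=2^\mu$ and $s=\mu^2$, and fix a successful outcome. The graph has $n=2^{\Theta(\mu)}$ vertices, and $I$ and $J$ are reconfigurable under $\TS$. By (c), every $(K-\mu)$-$\TJ$ sequence between them has length at least $2^{\mu^2}=n^{\Omega(\log n)}$.
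\end{proof}

\section{Conclusion and Future Work}
On general graphs, reconfiguration that keeps $\mu$ tokens captures computation in space $\mu\log n$, and the promise of a sequence with many more tokens does not make it easier. This gives total parameterized inapproximability, a tight exponent for fixed $\mu$ if $\omega=2$, and a complete problem at every space bound covered by Theorem~\ref{thm:all}.

Three questions remain.
(1)~Can Theorem~\ref{thm:tanner} be derandomized? Its only random ingredient is the disperser $T_1,\dots,T_K$.
(2)~Can the leading constant $1$ of $s/\mu$ in Theorem~\ref{thm:gram} be attained when $\mu$ is large?
(3)~The proof of Theorem~\ref{thm:xl} uses graphs with large cliques. On which restricted graph classes does the theorem still hold?

\end{document}
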